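\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\pt{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Short proofs of sharp Steklov eigenvalue estimates]{Short proofs of the weighted Reilly formula and the sharp Steklov eigenvalue estimates for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 35P15, 53C24}
\keywords{Reilly formula; differential form; Steklov eigenvalue; maximum principle; rigidity}

\begin{abstract}
We give short proofs of three theorems of C.~Xiong on differential forms. His weighted Reilly formula is the divergence theorem for one explicit $1$-form. His sharp lower bound for the first positive Steklov eigenvalue, and his comparison with the boundary Hodge Laplacian, both follow from one integral inequality for non-negative symmetric tensors, which we prove by the maximum principle. This argument needs no Reilly formula, no Pohozhaev-type identity and no smoothing of the distance function. Finally, we show that only the Euclidean ball attains the lower bound, which answers a question of Xiong.
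\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Reilly's formula \cite{Rei77} is a standard way to turn curvature assumptions on a manifold with boundary into eigenvalue estimates. Raulot and Savo \cite{RS11} extended it to differential forms, Qiu and Xia \cite{QX15} inserted a weight in the scalar case, and Xiong \cite{Xio23} obtained the following weighted version for forms.

Throughout, $(M^{n+1},g)$ is a smooth, compact, connected, oriented Riemannian manifold with boundary $\Sigma$. We write $J:\Sigma\to M$ for the inclusion, $N$ for the inner unit normal, $S=-\nabla N$ for the shape operator, and $nH=\tr S$. The Hodge Laplacian is $\Delta=d\delta+\delta d$, and $W^{[p]}=\Delta-\nabla^*\nabla$ is the Weitzenb\"ock curvature on $p$-forms. The action $T^{[p]}$ of a symmetric tensor $T$ on $p$-forms is recalled in \eqref{eq-basic}.

\begin{thm}[\cite{Xio23}]\label{thm-Reilly}
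Every $\omega\in\Omega^p(M)$ and $f\in C^\infty(M)$ satisfy
\begin{align*}
&\int_M f\left(|\delta\omega|^2+|d\omega|^2-|\nabla\omega|^2\right)\\
&=\int_M\left(-2\langle\omega,i_{\nabla f}d\omega\rangle+\langle\omega,(\nabla^2f)^{[p]}\omega\rangle+\Delta f\,|\omega|^2+f\langle W^{[p]}\omega,\omega\rangle\right)\\
&\quad+\int_\Sigma\left(-f_N|J^*\omega|^2+2f\langle\delta^\Sigma J^*\omega,i_N\omega\rangle+f\mathcal B(\omega,\omega)\right),
\end{align*}
where $\mathcal B(\omega,\omega)=\langle S^{[p]}J^*\omega,J^*\omega\rangle+nH|i_N\omega|^2-\langle S^{[p-1]}i_N\omega,i_N\omega\rangle$.
\end{thm}

The proof in \cite{Xio23} is a long sequence of integrations by parts. We integrate by parts once on $M$ and once on $\Sigma$.

The main application in \cite{Xio23} concerns the Dirichlet-to-Neumann operator of Belishev and Sharafutdinov \cite{BS08} and Karpukhin \cite{Kar19}. For $\phi\in\Omega^p(\Sigma)$ one solves
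\begin{equation}\label{eq-DN}
\Delta\varphi=0,\quad\delta\varphi=0\ \text{ on }M,\qquad J^*\varphi=\phi\ \text{ on }\Sigma,
\end{equation}
and puts $\mathcal D^{[p]}\phi=-i_Nd\varphi$. On co-closed forms this operator has a discrete spectrum $0\le\sigma_1^{[p]}\le\sigma_2^{[p]}\le\cdots$. The geometric assumption, for a constant $c>0$, is
\begin{equation}\label{eq-curv}
\sec\ge0\ \text{ on }M,\qquad S\ge c\ \text{ on }\Sigma.
\end{equation}

\begin{thm}[\cite{Xio23}]\label{thm-bound}
Suppose that $1\le p\le n$, that \eqref{eq-curv} holds, and that $W^{[p+1]}\ge0$. Then the first non-zero eigenvalue $\sigma$ of $\mathcal D^{[p]}$ satisfies
\[
\sigma\ge(p+1)c,
\]
with equality for the Euclidean ball of radius $1/c$. Whenever equality holds, some co-closed $\varphi\in\Omega^p(M)$, which is not a harmonic field with $J^*\varphi=0$, solves
\begin{equation}\label{eq-rigidity}
\nabla d\varphi=0\ \text{ on }M,\qquad-i_Nd\varphi=(p+1)c\,J^*\varphi\ \text{ on }\Sigma.
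\end{equation}
\end{thm}

\begin{rem}
The case $p=0$ is due to Xia and Xiong \cite{XX24}. Escobar had conjectured that case under $\mathrm{Ric}\ge0$ in place of $\sec\ge0$, but this stronger statement has recently been disproved \cite{SWW26,GH26}.
\end{rem}

\begin{rem}
Xiong asks whether \eqref{eq-rigidity} forces $M$ to be a ball. We show in Section~\ref{sec6} that it does.
\end{rem}

The only earlier proof of Theorem~\ref{thm-bound} that we know is the one in \cite{Xio23}. It follows the scheme of \cite{XX24}, which is also used in the recent work \cite{Wan26} on functions. One combines Theorem~\ref{thm-Reilly} with a Pohozhaev-type identity from \cite{GKLP22}, using the weight
\begin{equation}\label{eq-V}
V=\rho-\frac c2\rho^2,\qquad\rho=\mathrm{dist}(\cdot,\Sigma).
\end{equation}
Since $V$ is only Lipschitz, it must first be smoothed without losing its concavity. That step, the main technical part of \cite{XX24}, uses Kasue's Hessian comparison \cite{Kas82}, the Greene--Wu approximation theory \cite{GW79}, and a gluing around the cut locus.

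We keep the weight of Xia and Xiong, but replace the two identities and the smoothing by the following inequality.

\begin{prop}\label{prop-key}
Under \eqref{eq-curv}, every smooth symmetric $2$-tensor $T\ge0$ on $M$ satisfies
\begin{equation}\label{eq-key}
\int_\Sigma T(N,N)\ge\int_M\left(c\tr T+V\dv\dv T\right).
\end{equation}
\end{prop}

Theorem~\ref{thm-bound} results from the choice $T(X,Y)=\langle i_Xd\varphi,i_Yd\varphi\rangle$. The proposition has a short proof because, once $T$ is given, a concave smooth weight is more than we need. It suffices to control the one scalar $\langle T,\nabla^2u\rangle$ for a weight $u$, and this scalar can be prescribed by a linear Dirichlet problem. The function $V$ then serves as an upper barrier for $u$ and is never differentiated.

A second choice of $T$ gives the other application in \cite{Xio23}. Let $\lambda_1^{[p]}\le\lambda_2^{[p]}\le\cdots$ be the spectrum of the Hodge Laplacian of $\Sigma$ on co-closed $p$-forms.

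\begin{thm}[\cite{Xio23}]\label{thm-comparison}
If the hypotheses of Theorem~\ref{thm-bound} hold and $p\le n-1$, then
\[
(n-p)c\,\sigma_k^{[p]}\le\lambda_k^{[p]}\qquad\text{for all }k\ge1.
\]
The Euclidean ball of radius $1/c$ gives equality for $k\le\binom{n+1}{p+1}$.
\end{thm}

Apart from the definition and basic spectral theory of $\mathcal D^{[p]}$, the proofs of these three theorems use only textbook facts: the Stokes and Bochner formulas, the second variation of length, and the solvability of the scalar linear Dirichlet problem.

Section~\ref{sec2} fixes notation, introduces two tensors attached to a form, and proves Proposition~\ref{prop-key}. Theorems~\ref{thm-Reilly}, \ref{thm-bound} and \ref{thm-comparison} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}, and the rigidity in Section~\ref{sec6}. Nothing after Section~\ref{sec3} depends on it.

\section{Preliminaries}\label{sec2}

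\subsection{Differential forms}

Let $\{e_j\}$ be a local orthonormal frame with dual frame $\{e^j\}$. We abbreviate $\nabla_j=\nabla_{e_j}$ and $i_j=i_{e_j}$, and sum over repeated indices. The operator $i_X$ is adjoint to $X^\flat\wedge$, and
\begin{equation}\label{eq-anti}
i_Y(X^\flat\wedge\omega)+X^\flat\wedge i_Y\omega=\langle X,Y\rangle\,\omega.
\end{equation}
Identifying a symmetric $2$-tensor $T$ with an endomorphism, we have
\begin{equation}\label{eq-basic}
d=e^j\wedge\nabla_j,\qquad\delta=-i_j\nabla_j,\qquad T^{[p]}=e^j\wedge i_{Te_j}.
\end{equation}
We set $(\dv T)(Y)=(\nabla_jT)(e_j,Y)$. As $N$ points inward, $\int_M\dv\eta=-\int_\Sigma\eta(N)$ for a $1$-form $\eta$, and the Stokes formula reads
\begin{equation}\label{eq-Stokes}
\int_M\langle d\psi,\omega\rangle=\int_M\langle\psi,\delta\omega\rangle-\int_\Sigma\langle J^*\psi,i_N\omega\rangle.
\end{equation}
For $\omega\in\Omega^q(M)$ the Bochner formula is
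\begin{equation}\label{eq-Bochner}
\dv\left(\tfrac12d|\omega|^2\right)=Q(\omega)-\langle\Delta\omega,\omega\rangle,\qquad Q(\omega):=|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle.
\end{equation}

\subsection{The eigenvalue problem}

We take from \cite{Kar19} the facts needed to define the spectrum. Problem \eqref{eq-DN} has a smooth solution, $d\varphi$ depends only on $\phi$, and $\mathcal D^{[p]}$ is self-adjoint on co-closed forms, with compact resolvent and smooth eigenforms.

If $\varphi$ solves \eqref{eq-DN}, then $\delta d\varphi=\Delta\varphi-d\delta\varphi=0$. So $d\varphi$ is a harmonic field, that is, closed and co-closed. Taking $\psi=\varphi$ and $\omega=d\varphi$ in \eqref{eq-Stokes} gives
\begin{equation}\label{eq-energy}
\int_\Sigma\langle\mathcal D^{[p]}\phi,\phi\rangle=\int_M|d\varphi|^2.
\end{equation}
Taking $\psi$ exact instead shows that $\mathcal D^{[p]}\phi$ is orthogonal to all exact forms on $\Sigma$, hence is co-closed.

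\subsection{Two tensors attached to a form}

For $\omega\in\Omega^q(M)$ define
\[
A(X,Y)=\langle i_X\omega,i_Y\omega\rangle,\qquad B(X,Y)=\langle X^\flat\wedge\omega,Y^\flat\wedge\omega\rangle.
\]
Both tensors are non-negative, and $A+B=|\omega|^2g$ by \eqref{eq-anti}. Moreover,
\begin{equation}\label{eq-trace}
\begin{aligned}
\tr A&=q|\omega|^2,&\qquad A(N,N)&=|i_N\omega|^2,\\
\tr B&=(n+1-q)|\omega|^2,&B(N,N)&=|J^*\omega|^2.
\end{aligned}
\end{equation}
Applying \eqref{eq-anti} to $\nabla_j\omega$ with $X=e_j$ yields
\begin{equation}\label{eq-swap}
\langle i_Y\nabla_j\omega,i_j\omega\rangle=\langle\nabla_Y\omega-i_Yd\omega,\omega\rangle.
\end{equation}
Since $(\dv A)(Y)=\langle i_Y\nabla_j\omega,i_j\omega\rangle+\langle i_j\nabla_j\omega,i_Y\omega\rangle$ and $\dv A+\dv B=d|\omega|^2$, it follows that
\begin{equation}\label{eq-div}
\begin{aligned}
(\dv A)(Y)&=\langle\nabla_Y\omega,\omega\rangle-\langle i_Yd\omega,\omega\rangle-\langle\delta\omega,i_Y\omega\rangle,\\
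(\dv B)(Y)&=\langle\nabla_Y\omega,\omega\rangle+\langle i_Yd\omega,\omega\rangle+\langle\delta\omega,i_Y\omega\rangle.
\end{aligned}
\end{equation}
For a harmonic field both divergences equal $\frac12d|\omega|^2$. By \eqref{eq-Bochner},
\begin{equation}\label{eq-divdiv}
\dv\dv A=\dv\dv B=Q(\omega)\qquad\text{if }d\omega=0\text{ and }\delta\omega=0.
\end{equation}

\begin{rem}
The tensor $\frac12(B-A)$ is the classical stress-energy tensor of $\omega$, and \eqref{eq-div} restates its conservation law (see e.g.\ \cite{DW11}). The same law underlies the Pohozhaev-type identity of \cite{GKLP22}.
\end{rem}

\subsection{The weight function and the integral inequality}

The assumption \eqref{eq-curv} enters the estimates only through the next lemma. It is a form of the Hessian comparison in \cite{HK78,Kas82}, and we prove it directly with upper barriers in the manner of Calabi \cite{Cal58}.

\begin{lem}\label{lem-barrier}
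Suppose that $\sec\ge0$ and $S>c>0$. Then $c\rho<1$ on $M$. If $u$ is a $C^2$ function and $u-V$ has a local maximum at an interior point $x$, then $\nabla^2u\le-cg$ at $x$.
\end{lem}

\begin{proof}
Let $x$ be any interior point, and let $\gamma:[0,\ell]\to M$ be a shortest unit speed geodesic from $\Sigma$ to $x$. Thus $\ell=\rho(x)$ and $\gamma'(0)=N$. Write $v\in T_xM$ as $a\gamma'(\ell)+bE(\ell)$, where $E$ is a parallel unit field normal to $\gamma$. Given $k\in\R$, vary $\gamma$ through curves $\gamma_s$ from $\Sigma$ to $\exp_x(sv)$, with variation field
\[
\frac t\ell\,a\gamma'+\Big(k+\frac t\ell(b-k)\Big)E.
\]
For small $s$ these curves lie in $M$, because $\gamma$ meets $\Sigma$ only at $t=0$, and transversally. Their lengths satisfy $L(s)\ge\rho(\exp_x(sv))$ and $L(0)=\ell$. The variation formulas and $\sec\ge0$ give
\[
L'(0)=a,\qquad L''(0)\le\frac{(b-k)^2}{\ell}-k^2\langle SE(0),E(0)\rangle.
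\]
For $v=0$ and $k=1$, the function $L$ is minimal at $0$, so $0\le L''(0)<1/\ell-c$. This proves $c\ell<1$.

For general $v$ choose $k=b/(1-c\ell)$, which gives $(1-c\ell)L''(0)\le-cb^2$. The function $r-cr^2/2$ is increasing near $r=\ell$. Hence, if $u-V$ has a local maximum at $x$, then $u(\exp_x(sv))-L(s)+cL(s)^2/2$ has one at $s=0$. Therefore
\[
\nabla^2u(v,v)\le(1-c\ell)L''(0)-ca^2\le-c|v|^2.\qedhere
\]
\end{proof}

Under \eqref{eq-curv} the lemma applies to every positive constant smaller than $c$. So $c\rho\le1$, and in particular $V>0$ in the interior of $M$.

We use the following standard existence theorem. If $T$ is a smooth positive definite symmetric tensor on $M$, $K\ge0$ is a constant, and $h\in C^{0,1/2}(M)$, then some $u\in C^{2,1/2}(M)$ satisfies $-\langle T,\nabla^2u\rangle+Ku=h$ and $u|_\Sigma=0$. See \cite[Thm.~6.14]{GT01}, whose proof by Schauder estimates and the continuity method applies on compact manifolds with boundary.

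\begin{proof}[Proof of Proposition~\ref{prop-key}]
If we replace $T$ by $T+\varepsilon g$ and $c$ by $c-\varepsilon$ (also in $V$), both sides of \eqref{eq-key} depend continuously on $\varepsilon$. So we may assume $T>0$ and $S>c$. Fix a constant $K>0$ with $K\ge\dv\dv T$ on $M$. Since $V$ is Lipschitz, there is $u\in C^2(M)$ with
\begin{equation}\label{eq-u}
-\langle T,\nabla^2u\rangle=c\tr T+K(V-u)\ \text{ on }M,\qquad u=0\ \text{ on }\Sigma.
\end{equation}
A positive maximum of $u-V$ would be interior. There Lemma~\ref{lem-barrier} would give $-\langle T,\nabla^2u\rangle\ge c\tr T$, contradicting \eqref{eq-u}. Thus $u\le V\le\rho$, and on $\Sigma$ we have $\nabla u=u_NN$ with $u_N\le1$. The divergence theorem for $u\dv T-T(\nabla u,\cdot)$ now gives
\begin{align*}
\int_\Sigma T(N,N)\ge\int_\Sigma u_NT(N,N)&=\int_M\left(u\dv\dv T-\langle T,\nabla^2u\rangle\right)\\
&=\int_M\left(c\tr T+u\dv\dv T+K(V-u)\right).
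\end{align*}
As $K(V-u)\ge(V-u)\dv\dv T$, this proves \eqref{eq-key}.
\end{proof}

\begin{rem}
Lemma~\ref{lem-barrier} says that $\nabla^2V\le-cg$ in the viscosity sense, and \eqref{eq-key} is the distributional form of this inequality, with its boundary term. For linear operators the equivalence of the two notions is known in general \cite{Ish95}, and comparison with the solution of a Dirichlet problem is a classical device for subharmonic functions. We do not use the general result: with \eqref{eq-u}, a single comparison yields both the boundary term and the exact weight $V$.
\end{rem}

\section{The weighted Reilly formula}\label{sec3}

Here we prove Theorem~\ref{thm-Reilly}. Let $A,B$ be the tensors of $\omega\in\Omega^p(M)$. We apply the divergence theorem to
\[
\eta=f\theta-B(\nabla f,\cdot),\qquad\text{where}\quad\theta(Y)=\langle i_Y\nabla_j\omega,i_j\omega\rangle-\langle i_j\nabla_j\omega,i_Y\omega\rangle.
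\]

\subsection{The interior term}

By \eqref{eq-swap},
\[
\theta(Y)=\langle\nabla_Y\omega,\omega\rangle-\langle i_Yd\omega,\omega\rangle+\langle\delta\omega,i_Y\omega\rangle.
\]
By \eqref{eq-Bochner} and \eqref{eq-basic}, the three summands, taken with their signs, have divergences
\[
Q(\omega)-\langle\Delta\omega,\omega\rangle,\qquad\langle\delta d\omega,\omega\rangle-|d\omega|^2,\qquad\langle d\delta\omega,\omega\rangle-|\delta\omega|^2.
\]
So $\dv\theta=Q(\omega)-|d\omega|^2-|\delta\omega|^2$. Also $(\theta-\dv B)(Y)=-2\langle i_Yd\omega,\omega\rangle$ by \eqref{eq-div}. Expanding $\langle B,\nabla^2f\rangle$ by means of $B=|\omega|^2g-A$, we obtain
\begin{equation}\label{eq-interior}
\begin{aligned}
\dv\eta={}&f\left(Q(\omega)-|d\omega|^2-|\delta\omega|^2\right)-2\langle\omega,i_{\nabla f}d\omega\rangle\\
&+\Delta f\,|\omega|^2+\langle\omega,(\nabla^2f)^{[p]}\omega\rangle.
\end{aligned}
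\end{equation}

\subsection{The boundary term}

Put $\alpha=J^*\omega$ and $\beta=i_N\omega$. For $X,Y$ tangent to $\Sigma$ we have $\nabla_XN=-SX$ and $\nabla_XY=\nabla^\Sigma_XY+\langle SX,Y\rangle N$, whence
\[
i_N\nabla_X\omega=\nabla_X^\Sigma\beta+i_{SX}\alpha,\qquad J^*\nabla_X\omega=\nabla^\Sigma_X\alpha-(SX)^\flat\wedge\beta.
\]
Choose $e_{n+1}=N$. The two terms with $j=n+1$ in the definition of $\theta(N)$ cancel. Summing over $j\le n$, we find
\begin{align*}
\theta(N)&=\langle\nabla^\Sigma_j\beta+i_{Se_j}\alpha,\,i_j\alpha\rangle-\langle i_j\nabla_j^\Sigma\alpha-i_j((Se_j)^\flat\wedge\beta),\,\beta\rangle\\
&=\langle d^\Sigma\beta,\alpha\rangle+\langle\delta^\Sigma\alpha,\beta\rangle+\mathcal B(\omega,\omega),
\end{align*}
since $i_j((Se_j)^\flat\wedge\beta)=nH\beta-S^{[p-1]}\beta$ by \eqref{eq-anti}. Moreover,
\[
B(\nabla f,N)=f_N|\omega|^2-\langle i_{\nabla f}\omega,\beta\rangle=f_N|\alpha|^2-\langle d^\Sigma f\wedge\beta,\alpha\rangle.
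\]
Consequently
\begin{equation}\label{eq-boundary}
\eta(N)=\langle d^\Sigma(f\beta),\alpha\rangle+f\langle\delta^\Sigma\alpha,\beta\rangle+f\mathcal B(\omega,\omega)-f_N|\alpha|^2.
\end{equation}
The first two terms have the same integral over the closed manifold $\Sigma$. Substituting \eqref{eq-interior} and \eqref{eq-boundary} into $\int_M\dv\eta+\int_\Sigma\eta(N)=0$ gives Theorem~\ref{thm-Reilly}.\qed

\section{The sharp lower bound for the first non-zero eigenvalue}\label{sec4}

We turn to Theorem~\ref{thm-bound}. Let $\mathcal D^{[p]}\phi=\sigma\phi$ with $\int_\Sigma|\phi|^2=1$, let $\varphi$ solve \eqref{eq-DN}, and put $\omega=d\varphi$. Then $\omega$ is a harmonic field of degree $p+1$ with $\int_\Sigma|i_N\omega|^2=\sigma^2$, and $\int_M|\omega|^2=\sigma$ by \eqref{eq-energy}. In view of \eqref{eq-trace} and \eqref{eq-divdiv}, Proposition~\ref{prop-key} with $T=A$ reads
\[
\sigma^2\ge(p+1)c\,\sigma+\int_MV\left(|\nabla\omega|^2+\langle W^{[p+1]}\omega,\omega\rangle\right).
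\]
The integral is non-negative and $\sigma>0$, so $\sigma\ge(p+1)c$.

If equality holds, then $\nabla\omega=0$, since $V>0$ in the interior. So the co-closed form $\varphi$ solves \eqref{eq-rigidity}, and $J^*\varphi=\phi\ne0$.

Finally let $M=\{x\in\R^{n+1}:|x|\le1/c\}$, where $N=-cx$. For a constant $(p+1)$-form $\xi\neq0$, the form $\varphi=i_x\xi$ satisfies $\delta\varphi=0$ and $d\varphi=(p+1)\xi$, and hence $\Delta\varphi=0$. Thus
\begin{equation}\label{eq-ball}
\phi_\xi:=J^*\varphi=-c^{-1}i_N\xi\ne0,\qquad\mathcal D^{[p]}\phi_\xi=(p+1)c\,\phi_\xi.
\end{equation}
Being in the range of $\mathcal D^{[p]}$, the form $\phi_\xi$ is co-closed. So $\sigma=(p+1)c$ for the ball.\qed

\section{Comparison with the boundary Hodge Laplacian}\label{sec5}

To prove Theorem~\ref{thm-comparison}, let $\phi\in\Omega^p(\Sigma)$ be co-closed and let $\varphi$ solve \eqref{eq-DN}. Apply Proposition~\ref{prop-key} to the tensor $B$ of $\omega=d\varphi$. By \eqref{eq-trace}, \eqref{eq-divdiv} and \eqref{eq-energy},
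\[
\int_\Sigma|d^\Sigma\phi|^2=\int_\Sigma|J^*\omega|^2\ge(n-p)c\int_M|\omega|^2=(n-p)c\int_\Sigma\langle\mathcal D^{[p]}\phi,\phi\rangle.
\]
The left side is the quadratic form of the Hodge Laplacian on co-closed forms. The min-max principle gives $\lambda_k^{[p]}\ge(n-p)c\,\sigma_k^{[p]}$.

Now let $M$ be the ball of radius $1/c$. By \eqref{eq-energy}, a co-closed form in the kernel of $\mathcal D^{[p]}$ is also closed. It therefore vanishes, as the sphere has no non-zero harmonic $p$-forms for $1\le p\le n-1$. Hence $\sigma_1^{[p]}=(p+1)c$.

The forms $\phi_\xi$ in \eqref{eq-ball} span a space of dimension $\binom{n+1}{p+1}$, and $d^\Sigma\phi_\xi=(p+1)J^*\xi$. By \eqref{eq-trace}, the means of $|J^*\xi|^2$ and $|i_N\xi|^2$ over the sphere are in the ratio $(n-p):(p+1)$. So each $\phi_\xi$ has Rayleigh quotient $(n-p)(p+1)c^2$ for the Hodge Laplacian. For $k\le\binom{n+1}{p+1}$ it follows that
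\[
\lambda_k^{[p]}\le(n-p)(p+1)c^2\le(n-p)c\,\sigma_k^{[p]},
\]
and equality holds.\qed

\section{Final remarks}\label{sec6}

Because $T$ is arbitrary in Proposition~\ref{prop-key}, it can be varied in the case of equality. This settles the Obata-type question raised in \cite{Xio23}, where it is noted that the case $p=n$ can be treated as in \cite{RS12}.

We need the inradius theorem of Kasue \cite[Thm.~A]{Kas83} and Li \cite[Thm.~1.1]{Li14}: if $\mathrm{Ric}\ge0$, $H\ge c>0$ and $\max_M\rho=1/c$, then $M$ is isometric to the Euclidean ball of radius $1/c$. For functions, a different reduction to this theorem appears in \cite{XX24}, where it is credited to B.~Andrews.

\begin{thm}\label{thm-rigid}
Assume \eqref{eq-curv} and $1\le p\le n$. If \eqref{eq-rigidity} has a solution $\varphi\in\Omega^p(M)$ with $d\varphi\ne0$, then $M$ is isometric to the Euclidean ball of radius $1/c$. In particular, only this ball gives equality in Theorem~\ref{thm-bound}.
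\end{thm}

\begin{proof}
A co-closed solution of \eqref{eq-rigidity} with $d\varphi=0$ is a harmonic field with $J^*\varphi=0$. So the second assertion follows from the first.

Let $I(T)$ be the left side of \eqref{eq-key} minus the right side. It is linear in $T$, and non-negative for $T\ge0$. The tensor $A$ of $\omega=d\varphi$ is parallel and non-zero, so $\mathcal E=(\ker A)^\perp$ is a parallel subbundle of $TM$. By \eqref{eq-Stokes} and \eqref{eq-rigidity},
\begin{equation}\label{eq-equal}
\int_\Sigma|i_N\omega|^2=(p+1)c\int_M|\omega|^2>0,
\end{equation}
and hence $I(A)=0$.

We claim that $(V\circ\gamma)''=-c$ along every unit speed geodesic $\gamma$ in the interior that is tangent to $\mathcal E$. Extend $\gamma'(t_0)$ to a unit section of $\mathcal E$ along a small transversal hypersurface, and follow the geodesics with these initial velocities. This gives coordinates $(t,y)$ on a box $U$ around $\gamma(t_0)$ in which $X=\pt_t$ is a unit section of $\mathcal E$ with $\nabla_XX=0$. For $\chi\in C_c^\infty(U)$ put $T=\chi X^\flat\otimes X^\flat$. Then $A\pm\varepsilon T\ge0$ for small $\varepsilon$, so $I(T)=0$, that is,
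\[
\int_MV\dv\dv T=-c\int_M\chi.
\]
For smooth $w$ one has $\int_Mw\dv\dv T=\int_M\chi\nabla^2w(X,X)=\int_M\chi\,\pt_t^2w$. Thus $\pt_t^2V=-c$ on $U$ in the sense of distributions. Since $V$ is continuous, $V+ct^2/2$ is affine in $t$ for each $y$, and the claim follows.

Let $z\in\Sigma$ maximize $A(N,N)$. The maximum is positive by \eqref{eq-equal}. For $Y\in T_z\Sigma$ we have $0=Y(A(N,N))=-2A(SY,N)$. As $S$ is invertible, $N(z)$ is an eigenvector of $A$ with a positive eigenvalue, and so it lies in $\mathcal E$.

The geodesic $\gamma(t)=\exp_z(tN)$ is therefore tangent to $\mathcal E$. The identity $V(\gamma(t))=t-ct^2/2$ holds for small $t$, and by the claim it persists until $\gamma$ returns to $\Sigma$. Since $V=0$ on $\Sigma$, no return occurs before $t=2/c$. At $t=1/c$ we get $V=1/(2c)$, which means $\rho=1/c$. The inradius theorem completes the proof.
\end{proof}

\end{document}
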